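# AdS/CFT exchange graphs: when is a finite sum of contact graphs enough?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when an exchange graph in $AdS_{d+1}$ with external scalars is a finite sum of $D$-functions. At four points the answer is obtained for every exchanged spin. Besides the truncation condition of D'Hoker, Freedman and Rastelli there is exactly one further family, in which the Mellin amplitude generally has infinitely many poles, and we give its finite sum explicitly. For even $d$ and for $d=3$, rational coefficient functions produce no further cases. The criterion decides which exchanges of $AdS_4\times S^7$ supergravity reduce. For scalar trees with five or more legs the second family disappears: the only reducible graphs are those obtained by applying the original truncation to pairs of external legs.

## 1 Introduction

Many position space calculations of holographic correlators rest on a result of D'Hoker, Freedman and Rastelli [1]. If a scalar of dimension $\Delta$ couples to external scalars of dimensions $\Delta_1,\Delta_2$, and $\Delta_1+\Delta_2-\Delta$ is a positive even integer, then the exchange graph is a finite sum of contact graphs, or $D$-functions. Similar formulas were found there for vectors and gravitons. The condition was later understood as truncation of the poles of the Mellin amplitude [2], and the method has been carried to five and six points [3,4].

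This condition is not the whole story. It fails in $AdS_4\times S^7$, where there are infinitely many poles [5]. Yet particular three-dimensional correlators have recently been written as finite sums of $D$-functions with half-integer and vanishing weights [6,7]. We know of no general criterion that accounts for these examples, or that excludes others. The purpose of this paper is to supply one.

For the exchange of a symmetric traceless field of dimension $\Delta$ and spin $J$ in the channel $(12)(34)$, put $h=d/2$ and

$$
a=\tfrac12(\Delta_1+\Delta_2-\Delta+J),\qquad b=\tfrac12(\Delta_3+\Delta_4-\Delta+J),
$$
$$
\nu=\Delta-h,\qquad \tilde a=a+\nu,\qquad \tilde b=b+\nu,\qquad \kappa=a+b+\nu. \tag{1.1}
$$

All dimensions are real, and we assume $\nu>-1$ and $\sum_i\Delta_i>d$. We show that *the graph is a finite sum of $D$-functions, with arbitrary weights and arbitrary powers of the distances as coefficients, if and only if one of the following holds:*

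**(I)** *$a$ or $b$ is a positive integer;*

**(II)** *$\tilde a\in\mathbb Z$ and $b\notin\mathbb Z_{\le0}$, or $\tilde b\in\mathbb Z$ and $a\notin\mathbb Z_{\le0}$.*

Case (I) is the known truncation. Case (II) says that $\Delta_1+\Delta_2+\Delta+J-d$ is an even integer and the opposite vertex is not extremal. We also classify the scalar trees with $n\ge5$ legs that reduce in this sense.

Several ingredients are known. Scalar exchanges of dimensions $\Delta$ and $d-\Delta$ differ by a conformal partial wave [8], which is a single $D$-function [9]. For $J=0$, positive $\tilde a$ and generic remaining parameters, our formula in case (II) can be obtained by combining this fact with [1]. Difference equations for Mellin amplitudes appear in [10,11], and [11] notes special parameters at which they give rational amplitudes. Our converse uses the reasoning behind Gosper's summation algorithm [12]. What is new is the complete classification, together with a formula covering all spins and the degenerate parameters.

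Scalar exchange is treated in Section 2, and exchange with spin in Section 3. Section 4 extends the converse to rational coefficients, and Section 5 deals with higher point functions.

## 2 Scalar exchange

We work in Euclidean $AdS_{d+1}$ with $d\ge2$, use the unnormalized bulk-to-boundary propagators of [1], and write $X_{ij}=|\vec x_i-\vec x_j|^2$. An $n$-point graph has the Mellin representation [13]

$$
W=\int[d\delta]\;\Omega(\delta)\prod_{i<j}X_{ij}^{-\delta_{ij}},\qquad 
\Omega=M\prod_{i<j}\Gamma(\delta_{ij}),\qquad \sum_{j\ne i}\delta_{ij}=\Delta_i. \tag{2.1}
$$

For $n=4$ the measure is $d\delta_{12}\,d\delta_{14}/(2\pi i)^2$.

Let $\mathsf D_{w_1\dots w_n}$ be the integral (2.1) with $M=1$ and $\Delta_i=w_i$. The contact graph with these weights is

$$
\frac{\pi^h\,\Gamma(\frac12\sum_i w_i-h)}{2\prod_i\Gamma(w_i)}\;\mathsf D_{w_1\dots w_n}. \tag{2.2}
$$

The function $\mathsf D_w$ is meromorphic in the weights. At singular weights we define it as the constant term in the Laurent expansion of $\mathsf D_{w_1+\epsilon,\dots,w_n+\epsilon}$ about $\epsilon=0$.

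The product $\prod X_{ij}^{c_{ij}}\,\mathsf D_w$, with $w_i=\Delta_i+\sum_jc_{ij}$, has Mellin integrand $\prod\Gamma(\delta_{ij}+c_{ij})$. We therefore call a graph *reducible* if

$$
\Omega(\delta)=\sum_r C_r\prod_{i<j}\Gamma(\delta_{ij}+c^r_{ij}), \tag{2.3}
$$

where the sum is finite and the constants $C_r,c^r_{ij}$ are arbitrary complex numbers. Such sums are closed under multiplication by polynomials in the $\delta_{ij}$, since $(\delta+c)\Gamma(\delta+c)=\Gamma(\delta+c+1)$.

For $n\le d+2$, and in particular at four points, any finite sum in position space implies (2.3). To see this, note that the cross ratios are then independent, so the position space identity extends by analyticity to all $X_{ij}>0$. The operator $\theta_{ij}=-X_{ij}\partial/\partial X_{ij}$ multiplies integrands by $\delta_{ij}$, and the Pochhammer product $(\theta_{ij}+c_{ij})_\ell$ raises $c_{ij}$ by $\ell$. Choose a polynomial $\Pi(\theta)$ containing these factors for every term, with $\ell$ large, together with factors that cancel the finitely many poles separating the various contours. After applying $\Pi(\theta)$, all terms are convergent integrals over one straight contour. Mellin inversion gives (2.3) multiplied by $\Pi(\delta)$, and hence (2.3).

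Now take $J=0$, and normalize the bulk-to-bulk propagator by $(-\Box+m^2)G=\delta$. With $u=a-\delta_{12}=b-\delta_{34}$, the amplitude is [13,14]

$$
M=\frac{\pi^h\,\Gamma(\tilde a)\Gamma(\tilde b)}{8\,\Gamma(1+\nu)\prod_i\Gamma(\Delta_i)}\,F(u),
$$
$$
F(u)=\sum_{m\ge0}\frac{f_m}{m-u},\qquad f_m=\frac{(1-a)_m(1-b)_m}{m!\,(1+\nu)_m}. \tag{2.4}
$$

Since $f_m=O(m^{-\kappa})$, the series converges. When the prefactor diverges we drop it, which amounts to normalizing the graph by its leading residue. The analysis of $F$ below uses only $\nu>-1$ and $\kappa>0$.

We first derive the difference equation that replaces the wave equation of [1]. Define

$$
\mathcal Lf(u)=u(u+\nu)f(u)-(u-a)(u-b)f(u-1).
$$

Because $m(m+\nu)f_m=(m-a)(m-b)f_{m-1}$, the poles telescope:

$$
\mathcal L\sum_{m<\ell}\frac{f_m}{m-u}=(1-\kappa)\sum_{m<\ell}f_m-\frac{\ell(\ell+\nu)f_\ell}{\ell-u}.
$$

For $\kappa>1$ the last term vanishes as $\ell\to\infty$, and Gauss's formula evaluates the sum. Analyticity in $a$ then gives, for all $\kappa>0$,

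$$
\mathcal LF=-E,\qquad E=\frac{\Gamma(1+\nu)\Gamma(\kappa)}{\Gamma(\tilde a)\Gamma(\tilde b)}. \tag{2.5}
$$

The homogeneous equation is solved by

$$
H(u)=\frac{\Gamma(-u)\Gamma(-u-\nu)}{\Gamma(a-u)\Gamma(b-u)}. \tag{2.6}
$$

Set $x=\delta_{12}=a-u$ and $g_k=\Gamma(x-k)/\Gamma(x)$. Direct substitution gives

$$
\mathcal Lg_k=(a-k)(\tilde a-k)\,g_k-(\kappa-k)\,g_{k-1}.
$$

A series $\sum_{k\ge1}e_kg_k$ therefore solves (2.5) when

$$
(\kappa-1)e_1=E,\qquad (\kappa-k-1)\,e_{k+1}=(a-k)(\tilde a-k)\,e_k. \tag{2.7}
$$

The solution of this recursion is

$$
e_k=\frac{\Gamma(1+\nu)\,\Gamma(\kappa-k)}{\Gamma(\tilde a)\Gamma(\tilde b)}\,(1-a)_{k-1}(1-\tilde a)_{k-1}. \tag{2.8}
$$

Suppose that $a=N$ is a positive integer. Then $F$ vanishes at infinity and has only simple poles, at $x=1,\dots,N$. It lies in the span of $g_1,\dots,g_N$, and so $F=\sum_{k=1}^Ne_kg_k$. Here $\Gamma(\kappa-k)/\Gamma(\tilde b)$ is read as $(\tilde b)_{N-k}$; the values of $b$ at which (2.7) degenerates follow by continuity. This is case (I).

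Suppose next that $\tilde a=N\in\mathbb Z$, that $a$ is not a positive integer, and that $b\notin\mathbb Z_{\le0}$. Then

$$
\rho(m)=\frac{\Gamma(1-a+m)}{\Gamma(1+\nu+m)}
$$

is a rational function, and

$$
f_m=\frac{\rho(m)}{\rho(0)}\,\frac{(1-b)_m}{m!},\qquad \rho(u)=(-1)^N\frac{\Gamma(x-N)}{\Gamma(x)}.
$$

For $b>0$ we use the Beta series

$$
\sum_{m\ge0}\frac{(1-b)_m}{m!\,(m-u)}=B(-u,b).
$$

Splitting $\rho(m)=\rho(u)+[\rho(m)-\rho(u)]$ in (2.4) gives

$$
F=\lambda H+\frac1{\rho(0)}\sum_{m\ge0}\frac{(1-b)_m}{m!}\,\frac{\rho(m)-\rho(u)}{m-u},\qquad 
\lambda=(-1)^N\frac{\Gamma(b)\Gamma(1+\nu)}{\Gamma(1-a)}. \tag{2.9}
$$

If $N\le0$, then $\rho$ is a polynomial of degree $-N$, and $b=\kappa-N>-N$. The sum in (2.9) vanishes, because $\sum_m m^j(1-b)_m/m!=0$ for $0\le j<b-1$.

If $N\ge1$, write $\rho(m)=\sum_{k=1}^Nr_k/(m+k-a)$. The sum in (2.9) becomes

$$
\sum_{k=1}^N \frac{r_k\,B(k-a,b)}{x-k},
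$$

and this expression continues analytically to all allowed $b$. Thus $F-\lambda H$ lies in the span of $g_1,\dots,g_N$ and solves (2.5). Since $\kappa=N+b\notin\{1,\dots,N\}$, the recursion (2.7) determines its coefficients.

In both cases we have obtained

$$
\Gamma(\delta_{12})\Gamma(\delta_{34})F=\sum_{k=1}^Ne_k\,\Gamma(\delta_{12}-k)\Gamma(\delta_{34})+\lambda\,\Gamma(\delta_{12}-a)\Gamma(\delta_{34}-\tilde b). \tag{2.10}
$$

Here $\lambda=0$ in case (I), and the sum is empty if $N\le0$. Together with the symmetry $a\leftrightarrow b$, this proves that (I) and (II) are sufficient.

To return to position space, let $\Phi$ be the integral (2.1) with $M=F$. It has a straight contour when

$$
\max(|\Delta_1-\Delta_2|,|\Delta_3-\Delta_4|)<\min(\Delta-J,\ \Delta_1+\Delta_2,\ \Delta_3+\Delta_4). \tag{2.11}
$$

Add $\epsilon/2$ to the arguments of $\Gamma(\delta_{13}),\Gamma(\delta_{14}),\Gamma(\delta_{23}),\Gamma(\delta_{24})$. This does not affect (2.10). For large $\epsilon$ the contour can be moved to large $\delta_{12}$, where each term separately gives a convergent $D$-function with all weights raised by $\epsilon$. Removing the common factor $(X_{13}X_{14}X_{23}X_{24})^{\epsilon/2}$ and continuing to $\epsilon=0$, we find

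$$
\begin{aligned}
\Phi={}&\sum_{k=1}^N e_k\,X_{12}^{-k}\,\mathsf D_{\Delta_1-k,\,\Delta_2-k,\,\Delta_3,\,\Delta_4}\\
&+\lambda\,X_{12}^{-a}X_{34}^{-\tilde b}\,\mathsf D_{\Delta_1-a,\,\Delta_2-a,\,\Delta_3-\tilde b,\,\Delta_4-\tilde b}.
\end{aligned} \tag{2.12}
$$

The coefficients do not depend on $\epsilon$. Hence (2.12) also holds at singular weights, with no additional terms.

We can compare this with [1]. In terms of the contact graphs (2.2), the first coefficient is $1/[4(\Delta_1-1)(\Delta_2-1)]$, and successive coefficients have the ratio

$$
\frac{(a-k)(\tilde a-k)}{(\Delta_1-k-1)(\Delta_2-k-1)}.
$$

This is the recursion of [1]. Termination through the factor $\tilde a-k$ was set aside in a footnote there, because it gives the wrong boundary behavior. The last term of (2.12), which is the conformal partial wave, repairs that defect.

For example, take $d=3$, $\Delta_i=2$ and $\Delta=1$. The graph has infinitely many Mellin poles, but it equals

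$$
\frac{\pi^{3/2}}{32}\left[\frac{2\sqrt\pi}{X_{12}}\,\mathsf D_{1,1,2,2}+\frac{1}{X_{12}^{3/2}X_{34}}\,\mathsf D_{\frac12,\frac12,1,1}\right].
$$

We now prove that there are no other cases. A sequence is *hypergeometric* if the ratio of consecutive terms is a rational function of the index. Two such sequences are *similar* if their quotient is rational. We use the standard fact that pairwise dissimilar hypergeometric sequences are linearly independent [12, Section 5.6].

Assume (2.3), fix a generic $\delta_{14}$, and let $u$ run through a generic progression with unit step. Dividing by $\prod\Gamma(\delta_{ij})$ shows that

$$
F\ \text{is a finite sum of hypergeometric sequences.} \tag{2.13}
$$

It remains to show that (2.13) implies (I) or (II).

If $E=0$, then one of $\tilde a,\tilde b$, say $\tilde a$, is a non-positive integer. In that case $b=\kappa-\tilde a>0$, and (II) holds.

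If $E\ne0$, collect similar terms in (2.13). The operator $\mathcal L$ sends each group to a rational multiple of itself. By linear independence, the rational group $R$ must satisfy

$$
\mathcal LR=-E.
$$

If $R\sim u^j$ at infinity, then $\mathcal LR=(j+\kappa)u^{j+1}+O(u^j)$. This excludes $j\ge0$, so $R$ vanishes at infinity and has a pole.

Among the poles of $R$ in one class modulo $\mathbb Z$, let $u_0$ be the leftmost and $u_1$ the rightmost. Regularity of $\mathcal LR$ at $u_0$ requires $u_0\in\{0,-\nu\}$. Regularity at $u_1+1$ requires $u_1+1\in\{a,b\}$. Therefore the positive integer $u_1+1-u_0$ is one of $a,b,\tilde a,\tilde b$.

If it is $a$ or $b$, we have (I). Otherwise we may assume that (I) fails and that $\tilde a$ is a positive integer, and we must exclude $b\in\mathbb Z_{\le0}$. For such $b$, the number $\kappa=\tilde a+b$ is an integer with $1\le\kappa\le\tilde a$. Since $g_k\sim x^{-k}$, the function $R$ has an asymptotic expansion $\sum e_kg_k$, whose coefficients obey (2.7).

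For $\kappa=1$ the first equation in (2.7) contradicts $E\ne0$. For $\kappa>1$ the coefficients $e_1,\dots,e_{\kappa-1}$ are nonzero, and the equation with $k=\kappa-1$ reads

$$
0=(a-\kappa+1)(\tilde a-\kappa+1)\,e_{\kappa-1}.
$$

None of these factors vanishes. This contradiction completes the proof for scalar exchange.

## 3 Exchange of fields with spin

The only input we need for spin $J$ is the known form of the amplitude [15]. Use the parameters (1.1), again with $u=a-\delta_{12}$. Up to an overall constant,

$$
M=\sum_{m\ge0}\frac{f_m\,P(m,\delta_{13})}{m-u}+\text{polynomial}. \tag{3.1}
$$

Here $P(u,\delta_{13})$ is the Mack polynomial. It has total degree $J$, and its coefficient of $\delta_{13}^J$ is a nonzero constant. The additive polynomial depends on the choice of cubic vertices. For gauge fields it is understood that $\Delta_1=\Delta_2$, $\Delta_3=\Delta_4$ and $d\ge3$.

Our assumption $\sum_i\Delta_i>d$ now says that $\kappa>J$, so the series converges. The quotient $[P(m,\delta_{13})-P(u,\delta_{13})]/(m-u)$ is a polynomial of degree less than $J$ in $m$, and its sum against $f_m$ converges as well. Hence

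$$
M=P\,F(u)+P_0, \tag{3.2}
$$

with $P_0$ a polynomial.

If (I) or (II) holds, then (2.10) and (3.2) show that the graph is reducible. In the range (2.11) it equals $P(\theta)\Phi$ plus contact terms, with $\Phi$ given by (2.12). Conversely, if the graph is reducible, solving (3.2) for $F$ gives (2.13). This proves the criterion of Section 1 for every $J$.

For a massless vector or graviton we have $\Delta=d-2+J$, so that

$$
a=\Delta_1-h+1,\qquad \tilde a=\Delta_1+J-1.
$$

Assume $\Delta_1,\Delta_3>h-1$. The graph is then reducible *if and only if $\Delta_1$ or $\Delta_3$ is an integer or belongs to $h+\mathbb Z_{\ge0}$*. The second alternative is the condition of [1]. The first is additional in odd $d$, and it includes graviton exchange between massless scalars in $AdS_4$.

We next apply the criterion to $AdS_4\times S^7$, which is among the compactifications whose behavior was left open in [1]. The external dimensions are $k_i/2$. The fields exchanged in the multiplet of level $p$ have twist $p/2$, $p/2+2$ or $p/2+4$, with $p\equiv k_1+k_2\equiv k_3+k_4\pmod 2$. Extremal exchanges do not contribute [16].

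It follows that $2a$ and $2b$ are integers. If $p$ is even, then $\nu$ is half an odd integer, so either $a$ or $\tilde a$ is an integer, and the graph is reducible. If $p$ is odd, then $\nu$ is an integer, and (II) adds nothing to (I). Thus *a non-extremal exchange fails to be reducible exactly when*

$$
p\ \text{is odd}\qquad\text{and}\qquad k_1+k_2-p\equiv k_3+k_4-p\equiv2\pmod 4. \tag{3.3}
$$

Condition (3.3) requires $k_1+k_2$ odd and $\sum k_i\equiv2\pmod4$. The tree-level Mellin amplitudes are finite sums of exchanges and polynomials [16]. Consequently *$\langle k_1k_2k_3k_4\rangle$ is reducible whenever all the $k_i$ have the same parity, or their sum is divisible by four*. The lowest obstructed graph is the $p=3$ exchange in $\langle2323\rangle$. We do not address possible cancellations between obstructed graphs.

## 4 Rational coefficients

One might hope to enlarge the class by allowing rational functions of the cross ratios as coefficients. We show that *for even $d$ and for $d=3$ this gives no new four-point cases, for any spin*.

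After clearing denominators, the assumption is that $QW$ is a finite sum of the kind considered above. Here $Q$ is a nonzero homogeneous polynomial in

$$
Y_1=X_{12}X_{34},\qquad Y_2=X_{14}X_{23},\qquad Y_3=X_{13}X_{24}.
$$

Put $(\xi,\eta,\zeta)=(\delta_{12},\delta_{14},\delta_{13})$, so that $\xi+\eta+\zeta=\Delta_1$. The variables $\delta_{34},\delta_{23},\delta_{24}$ differ from $\xi,\eta,\zeta$ by constants. Multiplication by $Y_1,Y_2,Y_3$ acts on integrands by shifting $\xi,\eta,\zeta$ respectively by one. We denote the resulting action of $Q$ by $\hat Q$.

Let $g=\prod\Gamma(\delta_{ij})$ and $G=Hg$. By (2.6),

$$
G=\Gamma(\xi+\alpha_1)\Gamma(\xi+\beta_1)\,\Gamma(\eta+\alpha_2)\Gamma(\eta+\beta_2)\,\Gamma(\zeta+\alpha_3)\Gamma(\zeta+\beta_3).
$$

The sum $\omega$ of the six constants is $\Delta_2-\Delta_1-a-\tilde a$, so

$$
2\Delta_1+\omega=h-J. \tag{4.1}
$$

Iterating (2.5) shows that $F(u-j)-F(u)H(u-j)/H(u)$ is rational for every integer $j\ge0$. From (3.2) we therefore get

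$$
\frac{\hat Q\Omega}{g}=\frac{\hat Q(PG)}{G}\,F+\text{rational function}.
$$

If $\hat Q(PG)\ne0$, we can solve for $F$ and obtain (2.13), which implies (I) or (II). So it is enough to prove that $\hat Q(PG)\ne0$.

Let $r$ be a nonzero polynomial of degree $\mu$ on the plane $\xi+\eta+\zeta=\sigma$. Its leading part $r_*$ is a nonzero homogeneous polynomial on $\xi+\eta+\zeta=0$. The quotient $\hat Q(rG)/G$ is again a polynomial, and its term of degree $\mu+2\deg Q$ is $Q(\xi^2,\eta^2,\zeta^2)\,r_*$. This is nonzero unless $Q$ is divisible by the irreducible quadric

$$
\Lambda=Y_1^2+Y_2^2+Y_3^2-2Y_1Y_2-2Y_2Y_3-2Y_3Y_1.
$$

For $Q=\Lambda$ we go one order further, on the output plane $\xi+\eta+\zeta=\sigma-2$. There are three contributions of degree $\mu+3$. The first comes from

$$
\Lambda(\xi^2,\eta^2,\zeta^2)=-(\xi+\eta+\zeta)(-\xi+\eta+\zeta)(\xi-\eta+\zeta)(\xi+\eta-\zeta),
$$

and equals $8(\sigma-2)\,\xi\eta\zeta\,r_*$. The second comes from the subleading terms of the Gamma function ratios:

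$$
\sum_{\rm cyc}\big[2(\alpha_1+\beta_1)\,\xi(\xi^2-\eta^2-\zeta^2)+2\xi^3\big]\,r_*=(4\omega+6)\,\xi\eta\zeta\,r_*.
$$

The third comes from shifting $r$:

$$
\sum_{\rm cyc}2\xi^2(\xi^2-\eta^2-\zeta^2)\,\partial_\xi r_*=4\mu\,\xi\eta\zeta\,r_*.
$$

In the last two lines we used $\xi+\eta+\zeta=0$ and Euler's identity. The total is

$$
4\left(2\sigma+\omega+\mu-\tfrac52\right)\xi\eta\zeta\,r_*. \tag{4.2}
$$

Start with $r=P$. After $j$ applications of $\hat\Lambda$ we have $\sigma=\Delta_1-2j$ and $\mu=J+3j$. By (4.1), the bracket in (4.2) is then $h-\frac52-j$, which never vanishes if $d$ is even or $d=3$. Writing $Q=Q_1\Lambda^k$, with $Q_1$ not divisible by $\Lambda$, we conclude that $\hat Q(PG)\ne0$.

For odd $d\ge5$ the bracket can vanish, and we leave the question of rational coefficients open there.

## 5 Higher point functions

Consider a scalar tree with $n\ge5$ legs and non-derivative vertices of any valence $\ge3$. As in [1], all dimensions are taken to be at least $h$. For $n>d+2$ we keep (2.3) as the definition of reducibility, so identities that rely on Gram relations are not considered.

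Call a cubic vertex with two external legs $i,j$ a *cherry*. For its internal line $e$, of dimension $\Delta_e$, put $\delta_e=\delta_{ij}$ and $a_e=\frac12(\Delta_i+\Delta_j-\Delta_e)$. We show that *the tree is reducible if and only if every internal line ends on a cherry whose $a_e$ is a positive integer*.

We use the Mellin Feynman rules proposed in [10,14] and proved in [17]. Let $I_e$ be the set of legs on one side of the internal line $e$, and define

$$
u_e=\tfrac12\Big(\sum_{i\in I_e}\Delta_i-\Delta_e\Big)-\sum_{i<j\in I_e}\delta_{ij},\qquad \nu_e=\Delta_e-h.
$$

The $u_e$ are independent variables, and

$$
M\propto\sum_{m_e\ge0}\ \prod_e\frac1{m_e!\,(1+\nu_e)_{m_e}\,(m_e-u_e)}\ \prod_vV_v. \tag{5.1}
$$

The vertex factor $V_v$ depends only on the dimensions and the integers $m_e$ at $v$. Let $\kappa_v>0$ be half the sum of the dimensions at $v$, minus $h$. If all the integers at $v$ vanish except possibly $m_e$, then

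$$
V_v=\Gamma(\kappa_v)\,(1+\nu_e-\kappa_v)_{m_e}. \tag{5.2}
$$

At a cherry the Pochhammer symbol is $(1-a_e)_{m_e}$.

Sufficiency is the known truncation. Under the stated condition, (5.1) is a finite sum of products of factors $1/(\delta_e-j)$ with $1\le j\le a_e$. Each $\Gamma(\delta_e)/(\delta_e-j)$ is a polynomial times $\Gamma(\delta_e-j)$, which gives (2.3).

For necessity, assume (2.3). The simultaneous residue of (5.1) at all $u_e=0$ is proportional to $\prod_v\Gamma(\kappa_v)\ne0$. Hence $\Omega$ is singular on each hyperplane $u_e=0$. The right side of (2.3) is singular only on hyperplanes $\delta_{kl}=\text{const}$.

Suppose that $e$ has at least three legs on each side. Given a pair $kl$, choose $i,i'\in I_e$ and $j,j'\notin I_e$, all different from $k$. Raising $\delta_{ii'},\delta_{jj'}$ and lowering $\delta_{ij},\delta_{i'j'}$ by the same amount changes $u_e$ but not $\delta_{kl}$. So $u_e=0$ is not one of the allowed hyperplanes, a contradiction. (At six points this obstruction was noted in [4].) Every internal line thus ends on a cherry, and the remainder of the tree is a single central vertex, which we label $0$.

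We next need two independence statements. A form $\sum_{i<j} t_{ij}\delta_{ij}$ is constant on the constraint space exactly when $t_{ij}=y_i+y_j$ for some numbers $y_i$. If $t$ vanishes on a connected graph that spans the legs and contains a triangle, then all $y_i$ vanish.

The cherries form a matching on the legs. Removing this matching and one more edge from the complete graph deletes fewer than $n-1$ edges and leaves more than $n^2/4$. What remains is connected and, by Mantel's theorem, contains a triangle. Therefore the cherry variables together with any one other $\delta_{kl}$ are independent.

Now fix a cherry $e$ with legs $1,2$. Label three other legs $3,4,5$ so that neither $35$ nor $45$ is a cherry. The pairs $14,15,45,23,24$, together with $1i$ for $i\ge6$, form a connected spanning graph with a triangle. Therefore the cherry variables together with $\delta_{35},\delta_{13},\delta_{25}$ are independent.

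By the first statement, the right side of (2.3) has at most a simple pole on a hyperplane $\delta_f=\text{const}$, for any cherry $f$. If $a_f\in\mathbb Z_{\le0}$, then both $M$ and $\Gamma(\delta_f)$ have a pole at $\delta_f=a_f$, and $\Omega$ has a double pole. Thus no $a_f$ is a non-positive integer. It remains to exclude $a_e\notin\mathbb Z$.

Suppose that $a_e\notin\mathbb Z$. Choose an integer $\ell\ge0$ such that every integer among the numbers $c^r_{12}+a_e$ is at least $-\ell$. For each integer $m\ge-\ell$, take the residue of (2.3) at

$$
\delta_{12}=a_e-m,\qquad \delta_f=a_f\quad(f\ne e).
$$

Multiply by $(-1)^m(m+\ell)!$, and divide by the remaining factors $\Gamma(\delta_{kl})$. By (5.1), (5.2) and the identity $\Gamma(a_e-m)(1-a_e)_m=(-1)^m\Gamma(a_e)$, the left side becomes a nonzero constant times

$$
\psi_m=\begin{cases}(m+1)_\ell\,\varphi_m,&m\ge0,\\[2pt]0,&-\ell\le m<0,\end{cases}
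\qquad\qquad \varphi_m=\frac{(1+\nu_e-\kappa_0)_m}{(1+\nu_e)_m}.
$$

On the right side, a term with $c^r_{12}+a_e=k\in\mathbb Z$ supplies the polynomial $(m+\ell)!/(m-k)!$. The other terms have no residue.

Take a generic point of the subspace with $m=0$, and let $\alpha,\beta,\gamma$ be the values of $\delta_{35},\delta_{13},\delta_{25}$ there. These three numbers can be varied independently. We reach the other values of $m$ by lowering $\delta_{12},\delta_{35}$ and raising $\delta_{13},\delta_{25}$ by $m$. This gives

$$
\psi_m=\sum_rp_r(m)\,
\frac{\Gamma(\alpha-m+c^r_{35})}{\Gamma(\alpha-m)}\,
\frac{\Gamma(\beta+m+c^r_{13})}{\Gamma(\beta+m)}\,
\frac{\Gamma(\gamma+m+c^r_{25})}{\Gamma(\gamma+m)} \tag{5.3}
$$

for all $m\ge-\ell$, with polynomials $p_r$.

For a rational function $r$, the ratio $r(m+1)/r(m)$ has equally many zeros and poles in each class modulo $\mathbb Z$. Since $\alpha,\beta,\gamma$ are generic, two terms of (5.3) are therefore similar only if their triples $(c_{35},c_{13},c_{25})$ agree modulo integers. For the same reason, a term whose triple is not integral is not similar to the left side. By linear independence, the terms in each non-integral class cancel for large $m$. Their sum is a rational function times a fixed Gamma ratio, so they cancel identically.

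What remains is a rational function of $m$, with poles only in $\alpha+\mathbb Z$, $-\beta+\mathbb Z$ and $-\gamma+\mathbb Z$. It equals $\psi_m$, which does not depend on $\alpha,\beta,\gamma$. Hence it has no poles and is a polynomial. It vanishes at $m=-1,\dots,-\ell$, so $\varphi_m$ is itself a polynomial in $m$.

But $\varphi_m=O(m^{-\kappa_0})$ tends to zero, while $\varphi_0=1$. This contradiction shows that every $a_e$ is a positive integer, and completes the classification.

In particular, when all dimensions are at least $d/2$, family (II) has no analogue beyond four points. The terminating series found in Section 5 of [1], for vertices with three or more external legs, does not by itself make a graph with $n\ge5$ reducible.
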